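\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newenvironment{claimproof}
 {\begin{proof}[Proof of the Claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\AG}{\mathfrak{A}G}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\aE}{\mathfrak{E}}
\newcommand{\TC}{\vartheta G}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ATST}{$\mathfrak{A}$\textnormal{TST}}
\newcommand{\up}[1]{\lfloor #1\rfloor}

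\title{Tree-packing in arbitrary infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurkofka extended the tree-packing theorem of Nash-Williams and Tutte to countable graphs. His version uses topological spanning trees in a space obtained from the graph by adding its ends and certain auxiliary edges. We prove this theorem for all graphs. The auxiliary edges cannot be omitted even if only one tree is wanted: we construct an infinitely edge-connected graph $G$ such that $|G|$ has no topological spanning tree. We also determine the maximal Hausdorff quotient of the tangle compactification of every connected graph.
\end{abstract}

\section{Introduction}

Say that a graph satisfies the \emph{$k$-partition condition} if every finite partition $P$ of its vertex set has at least $k(|P|-1)$ cross-edges. By the tree-packing theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}, this condition characterises the finite multigraphs that have $k$ edge-disjoint spanning trees. For infinite graphs it is too weak, even if they are locally finite~\cite{AT}. The locally finite case is repaired by passing to the space $|G|$ formed by the graph and its ends: there the condition characterises the existence of $k$ edge-disjoint \emph{topological spanning trees}, uniquely arc-connected subspaces made of all vertices, all ends and some edges~\cite[Chapter~8]{Bible}.

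Once vertices of infinite degree are allowed, ends no longer help enough. The graph $K_{2,\aleph_0}$ has no end and satisfies the 2-partition condition, yet any two of its spanning trees share an edge. In his study of Diestel's tangle compactification $\TC$~\cite{EndsAndTangles}, Kurkofka~\cite{K} therefore introduced the \emph{auxiliary space} $\AG$. It arises from $|G|$ by adding \emph{auxiliary edges} between each end and its dominating vertices, and between the vertices of each critical vertex set. No vertices are identified. The topological spanning trees of $\AG$ are called \ATST s, and such a tree is \emph{external} if it uses only auxiliary edges to connect points that can be connected by auxiliary edges. (Precise definitions follow in Chapter~\ref{sec:defs}.) Kurkofka proved \cite[Theorem~6.7.4]{K}:
\begin{quote}
\emph{A countable connected graph $G$ has $k$ external \ATST s that are edge-disjoint on $E(G)$ if and only if it satisfies the $k$-partition condition.}
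\end{quote}
Countability enters his proof twice, in the construction of trees from auxiliary edges and in the lifting of arcs from a quotient of $\TC$. He asked whether the former is possible for arbitrary graphs \cite[§6.8]{K}. The closest later work that we know of is by Aurichi, Magalh\~aes J\'unior and Monteiro~\cite{AMM}. They transfer packings of Steiner trees from finite graphs to several classes of countable or rayless graphs, working with edge-ends or with ultrafilter limits of trees.

Our main result removes the cardinality bound altogether. We now describe the chapters in turn.

\paragraph*{Chapter~\ref{sec:defs}.} We recall the space $\AG$ and collect some elementary lemmas.

\paragraph*{Chapter~\ref{sec:limits}.} Although $\AG$ need be neither compact nor metrisable, we show that every family of arcs with common endpoints has a limit arc along every ultrafilter. The limit may use new auxiliary edges, and we control where it does so.

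\paragraph*{Chapter~\ref{sec:packing}.} From this we derive our main result.

\begin{customthm}{\ref{thm:packing}}
Let $G$ be any graph and $k\ge 1$ an integer. The following are equivalent:
\begin{enumerate}
\item $G$ satisfies the $k$-partition condition.
\item $G$ has $k$ \ATST s that are edge-disjoint on $E(G)$.
\item $G$ has $k$ external \ATST s that are edge-disjoint on $E(G)$ and all have the same auxiliary edges.
\end{enumerate}
\end{customthm}

The equivalence of (i) and (ii) also holds for multigraphs, and Kurkofka's question has a positive answer. The proof does not rely on the countable case.

\paragraph*{Chapter~\ref{sec:counter}.} For $k=2$, the graph $K_{2,\aleph_0}$ shows that auxiliary edges are needed and that the trees must be allowed to share them. For $k=1$ one would hope to do without them, that is, to find a topological spanning tree in $|G|$ for every connected graph $G$. This existence problem goes back to Diestel and K\"uhn~\cite{TST} and has, as far as we know, remained open. The answer is negative, even if the $k$-partition condition holds for every $k$.

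\begin{customthm}{\ref{thm:counter}}
There is an infinitely edge-connected graph $G$ with at most $2^{\aleph_0}$ vertices such that $|G|$ has no topological spanning tree.
\end{customthm}

\paragraph*{Chapter~\ref{sec:HD}.} Auxiliary arcs also play a role in the study of the maximal Hausdorff quotient of $\TC$. An arc is \emph{wild} if it orders some set of its vertices like the rationals, and \emph{tame} otherwise. Kurkofka showed that vertices joined by a tame auxiliary arc are identified in this quotient, and asked whether tame auxiliary arcs describe the quotient completely \cite[§§8.3, 8.5]{K}. They do, and the quotient also has a description by certain chains of cuts.

\begin{customthm}{\ref{thm:HD}}
Let $G$ be a connected graph and $x,y\in V(G)\cup\Omega(G)$ distinct. The following are equivalent:
\begin{enumerate}
\item $x$ and $y$ are identified in the maximal Hausdorff quotient of $\TC$.
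\item There is a tame auxiliary arc from $x$ to $y$.
\item No rational chain separates $x$ from $y$.
\end{enumerate}
\end{customthm}

This yields a combinatorial characterisation of the graphs for which the quotient is the edge-end space $\mathcal{E}G$, where \cite{K} gives sufficient conditions.

\section{Definitions \& general facts}\label{sec:defs}

\subsection{Basic notation}

We follow~\cite{Bible}. Throughout, $G=(V,E)$ is a non-empty simple graph of any cardinality, $\Omega$ is its set of ends, and $\cX$ is the set of finite subsets of $V$. We call the elements of $\hat V:=V\cup\Omega$ \emph{nodes}; the word `vertex' is reserved for the elements of $V$.

Let $X\in\cX$. The set of components of $G-X$ is $\cC_X$. For a node $p\notin X$ we write $C(X,p)$ for the component that contains $p$ or, if $p$ is an end, tails of its rays. For $C\in\cC_X$ let $\hat C$ be the set of nodes $p\notin X$ with $C(X,p)=C$. For $C=C(X,p)$ we denote this set by $\hat C(X,p)$.

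A vertex $u$ \emph{dominates} an end $\omega$ if $u\in C(X,\omega)$ whenever $u\notin X\in\cX$. In this case $u$ has a neighbour in $C(X,\omega)$ whenever $u\in X$. A set $Y\in\cX$ is \emph{critical} if infinitely many components of $G-Y$ have neighbourhood exactly $Y$.

A \emph{cut} is the set of edges across a partition $\{V_1,V_2\}$ of $V$ into two non-empty \emph{sides}. If the cut is finite, then the rays of each end have tails on one side, so we obtain a partition $\{\hat V_1,\hat V_2\}$ of $\hat V$. The cut \emph{separates} the nodes in $\hat V_1$ from those in $\hat V_2$.

Besides the finite tree-packing theorem we use two standard results.

\begin{theorem}[{\cite[Theorem~2.2]{Ends}}]\label{thm:directions}
If $f(X)\in\cC_X$ for all $X\in\cX$ and $f(X')\subseteq f(X)$ whenever $X\subseteq X'$, then there is a unique end $\omega$ with $f(X)=C(X,\omega)$ for all $X$.
\end{theorem}

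\begin{lemma}[{\cite[Corollary~31.6]{Willard}}]\label{lem:patharc}
The image of a topological path between distinct points $a,b$ of a Hausdorff space includes an $a$--$b$ arc.
\end{lemma}

\subsection{The space $\AG$}

The following definitions are those of \cite[§6.2]{K}. The set $\aE$ of \emph{auxiliary edges} contains one edge $u\omega$ for every end $\omega$ and every vertex $u$ dominating it, and one edge $uv$ for every critical set $Y$ and every pair of distinct $u,v\in Y$. Let $\GG$ be the multigraph on $\hat V$ with edge set $E\sqcup\aE$. Each of its edges has at least one endnode in $V$.

\begin{lemma}\label{lem:edges}
If $C\in\cC_X$ and $pq$ is an edge of $\GG$ with $p\in\hat C$, then $q\in\hat C\cup N(C)$.
\end{lemma}
\begin{proof}
For edges of $G$ and edges at ends this holds by definition. If $p$ and $q$ lie in a critical set $Y$, then some component of $G-Y$ with neighbourhood $Y$ avoids $X$. It is adjacent to $p$ and hence included in $C$, and it is adjacent to $q$.
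\end{proof}

Regard each edge $e$ of $\GG$ as a copy of $[0,1]$ with interior $\mathring e$. The space $\AG$ consists of all nodes and inner edge points. Its basic open sets are the open intervals in the sets $\mathring e$, the open stars of radius $\epsilon$ around vertices, and the sets $O(X,C,\epsilon)$, where $X\in\cX$, $C\in\cC_X$ and $0<\epsilon\le1$. Here $O(X,C,\epsilon)$ consists of $\hat C$, all edges with both endnodes in $\hat C$, and those points on edges from $\hat C$ to $X$ that have distance less than $\epsilon$ from the endnode in $\hat C$. This space is Hausdorff, and every ray converges to its end.

For $F\subseteq E\cup\aE$ put $[F]:=\hat V\cup\bigcup_{e\in F}\mathring e$. Thus $[E]$ is the usual space $|G|$. Since open edges and open stars are open sets, a circle or an arc between two nodes includes every edge of which it contains an inner point. At each of its vertices it has exactly two edges, or exactly one if the vertex is an endpoint. An arc in $[\aE]$ is \emph{auxiliary}.

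An \ATST{} of $G$ is a subspace $[F]$ that is uniquely arc-connected, or equivalently, arc-connected and without circles. It is \emph{external} if any two nodes that are joined by an auxiliary arc are joined by one in $[F]$. A \emph{topological spanning tree of $|G|$} is an \ATST{} $[F]$ with $F\subseteq E$.

\begin{lemma}\label{lem:sep}
If a connected subset of $\AG$ avoids $X\in\cX$, then all its nodes lie in $\hat C$ for a single $C\in\cC_X$. In particular, every arc and every circle contains a point outside $\Omega$, and every circle contains a vertex.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:edges}, the sets $O(X,C,1)$ and the interiors of the edges with both endnodes in $X$ partition $\AG\setminus X$ into open sets. For the second statement, note that any two ends lie in distinct sets $\hat C$ for some $X$.
\end{proof}

\begin{lemma}\label{lem:jump}
If a finite cut $D$ separates two nodes, then every arc between them contains an edge of $D$.
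\end{lemma}
\begin{proof}
Let $X$ be the set of endvertices of the edges in $D$. For each $C\in\cC_X$ the set $\hat C\cup N(C)$ lies on one side of $D$. Both endnodes of an auxiliary edge lie in one such set: this follows from Lemma~\ref{lem:edges} if one of them is outside $X$, and from the definition of a critical set otherwise. So the edges in $D$ are the only edges of $\GG$ between $\hat V_1$ and $\hat V_2$. Hence the two sides, each with the edges it spans, partition $[(E\setminus D)\cup\aE]$ into two relatively open sets.
\end{proof}

The next lemma is a form of a result in \cite[§3.3]{K}.

\begin{lemma}\label{lem:insep}
Let $u,v$ be distinct vertices. Suppose that for every $X\in\cX$ containing both, some $C\in\cC_X$ satisfies $u,v\in N(C)$. Then $u$ and $v$ lie in a common critical set or dominate a common end.
\end{lemma}
\begin{proof}
If there are infinitely many such $C$ for some $X$, then infinitely many of them have the same neighbourhood, and this is a critical set. Otherwise these components form an inverse system of non-empty finite sets. Its limit is non-empty by compactness. Theorem~\ref{thm:directions} turns an element of the limit into an end, which $u$ and $v$ dominate.
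\end{proof}

\subsection{Saturated sets}

Call $W\subseteq V$ \emph{saturated} if the following holds for all distinct $u,v\in W$ and all finite $X\subseteq W$: if $G$ contains a $u$--$v$ path of length at least two with no inner vertex in $X$, then so does $G[W]$. The closure $\overline W$ of $W$ in $\AG$ consists of $W$ and the ends $\omega$ for which every $C(X,\omega)$ meets $W$.

Every node lies in the closure of a countable set of vertices, namely of itself or of a ray. So if we assign countably many nodes to each $X\in\cX$, then closing off in countably many steps extends any countable set of vertices to a countable saturated set $W$ such that $\overline W$ contains the nodes assigned to the finite subsets of $W$.

\begin{lemma}\label{lem:sat}
Let $W$ be saturated, $X\in\cX$ and $p,q\in\overline W\setminus X$. If $C(X\cap W,p)=C(X\cap W,q)$, then $C(X,p)=C(X,q)$.
\end{lemma}
\begin{proof}
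Pick vertices $p'\in W\cap C(X,p)$ and $q'\in W\cap C(X,q)$. They are joined by a path in $G-(X\cap W)$, and hence by a path in $G[W]-(X\cap W)$. The latter path avoids $X$.
\end{proof}

\section{Limits of arcs}\label{sec:limits}

Let $a,b$ be distinct nodes, let $(A_i)_{i\in I}$ be a family of $a$--$b$ arcs in $\AG$, and let $U$ be an ultrafilter on $I$. `Almost all' refers to $U$. A node or an edge is \emph{persistent} if it lies on almost all $A_i$. At each vertex there are at most two persistent edges. A vertex $v$ is \emph{steady} if, for almost all $i$, every edge of $A_i$ at $v$ is persistent. An edge is \emph{admissible} if it is persistent, or if it is auxiliary and has no steady endvertex.

The idea of ordering the vertices that survive in a limit of paths and filling in the gaps comes from \cite[§6.3]{K}. Ultrafilter limits of paths in locally finite graphs are studied in \cite{AMP,AMM}. Here the family and the graph may be uncountable, and a saturated set will keep the resulting order countable.

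\begin{lemma}[Limit Lemma]\label{lem:limit}
There is an $a$--$b$ arc all of whose edges are admissible.
\end{lemma}
\begin{proof}
Choose a countable saturated set $W$ such that $\overline W$ contains $a$, $b$ and both endnodes of every persistent edge that has an endvertex in $W$. Let $L$ consist of these nodes and all persistent vertices in $W$. Then $L$ is a countable subset of $\overline W$, and its elements are persistent. Write $p<q$ if $p$ precedes $q$ on almost all $A_i$. This orders $L$ linearly, with least element $a$ and greatest element $b$. For $p\le q$ in $L$ and finite $Y\subseteq W$ we have
\begin{equation}\label{eq:trace}
pA_iq\cap Y=[p,q]\cap Y\quad\text{for almost all }i,
\end{equation}
where $[p,q]$ is the interval in $L$. Applying \eqref{eq:trace} to $Y=X\cap W$, and then Lemmas~\ref{lem:sep} and~\ref{lem:sat}, we obtain
\begin{equation}\label{eq:interval}
C(X,p)=C(X,q)\quad\text{whenever $X\in\cX$ avoids }[p,q].
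\end{equation}

A \emph{section} is a partition $c=(L^-,L^+)$ of $L$ into a non-empty initial segment and a non-empty final segment. We assign two nodes $\ell_c,r_c$ to it. If $L^-$ has a maximum, this is $\ell_c$. If not, then for each $X\in\cX$ some non-empty final segment of $L^-$ avoids $X$, and by~\eqref{eq:interval} it lies in $\hat C$ for a single $C\in\cC_X$. These components define an end by Theorem~\ref{thm:directions}, and we let $\ell_c$ be this end. In both cases, if $\ell_c\notin X$, then a non-empty final segment of $L^-$ lies in $\hat C(X,\ell_c)$. Define $r_c$ symmetrically from $L^+$. Then \eqref{eq:interval} gives
\begin{equation}\label{eq:section}
C(X,\ell_c)=C(X,r_c)\quad\text{whenever }\ell_c,r_c\notin X.
\end{equation}

\begin{claim}
For every section $c$ there is a path $H_c$ in $\GG$ from $\ell_c$ to $r_c$, with admissible edges, that is a single end, a single edge, or a path of length two between two vertices whose middle node is an end.
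\end{claim}
\begin{claimproof}
Suppose first that $\ell_c$ is a steady vertex, so $\ell_c=\max L^-$. Almost all $A_i$ leave $\ell_c$ along the same persistent edge. Its other endnode belongs to $L$ and is the successor of $\ell_c$, so it is $r_c$. We take this edge as $H_c$. The case that $r_c$ is a steady vertex is symmetric. So assume that neither is a steady vertex. Then every auxiliary edge whose endvertices are among $\ell_c,r_c$ is admissible.

If $\ell_c$ and $r_c$ are ends, then they coincide by~\eqref{eq:section}. If exactly one of them is a vertex, then it dominates the other by~\eqref{eq:section}, and we take the auxiliary edge between them.

It remains to treat the case that $u:=\ell_c$ and $v:=r_c$ are vertices; they are then consecutive in $L$. If they are joined by an auxiliary or a persistent edge, we take it. Suppose not. As $G$ has at most one edge $uv$, almost all arcs $uA_iv$ have a node in their interior. Let $X\in\cX$ contain $u$ and $v$, and put $Y=X\cap W$. By~\eqref{eq:trace}, one of these arcs meets $Y$ only in $u$ and $v$. Its inner nodes lie in $\hat C$ for a single $C\in\cC_Y$ by Lemma~\ref{lem:sep}, and Lemma~\ref{lem:edges}, applied to its first and last edge, yields $u,v\in N(C)$. As $W$ is saturated, $G[W]$ contains a $u$--$v$ path of length at least two with no inner vertex in $Y$. Its interior avoids $X$, so some component of $G-X$ is adjacent to both $u$ and $v$. Since no auxiliary edge joins $u$ and $v$, Lemma~\ref{lem:insep} provides an end $\omega$ that both dominate. We put $H_c=u\omega v$.
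\end{claimproof}

Extend $L$ to a linear order $J$ by inserting into every section $c=(L^-,L^+)$ a copy $J_c$ of the arc or point $H_c$, directed from $\ell_c$ to $r_c$. In doing so, identify the first point of $J_c$ with $\max L^-$ if this exists, and the last point with $\min L^+$ if this exists. (If $H_c$ is a point, at most one of the two exists.) Let $\sigma\colon J\to\AG$ send every point of $J$ to the point of which it is a copy.

\begin{claim}
$J$ is order-isomorphic to $[0,1]$.
\end{claim}
\begin{claimproof}
The order $J$ has endpoints $a$ and $b$. Let $\emptyset\ne Z\subseteq J\setminus\{b\}$, and let $c$ be the section with $L^-=\{p\in L\mid p\le z\text{ for some }z\in Z\}$. No point of $Z$ lies beyond $J_c$. If $Z$ meets $J_c$, then the supremum of $Z\cap J_c$ in $J_c$ is the supremum of $Z$. Otherwise $L^-$ has no maximum, and the first point of $J_c$ is the supremum of $Z$. So $J$ is complete.

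Two points of $J$ with no element of $L$ strictly between them lie in a common $J_c$. Only countably many $J_c$ are non-degenerate, because each of these starts or ends in a vertex in $L$. Hence $J$ has a countable subset with a point strictly between any two distinct points of $J$. Cantor's characterisation of the real order completes the proof.
\end{claimproof}

\begin{claim}
$\sigma$ is continuous.
\end{claim}
\begin{claimproof}
By symmetry it suffices to prove continuity from the left at a given $t>a$. If there is some $s<t$ such that $(s,t)$ avoids $L$, then $[s,t]$ lies in one $J_c$ and we are done. Otherwise $L^-:=\{p\in L\mid p<t\}$ has no maximum, $t$ is the first point of $J_c$ for the corresponding section $c$, and $\sigma(t)=\ell_c$ is an end.

Let $O=O(X,C,\epsilon)$ be a neighbourhood of $\ell_c$. Choose $p\in L^-$ such that $M:=\{q\in L^-\mid q\ge p\}$ lies in $\hat C$. Every point of $[p,t)$ belongs to $J_d$ for a section $d$ both of whose parts meet $M$. By their definition, $\ell_d$ and $r_d$ lie in $\hat C$. By Lemma~\ref{lem:edges}, so does the middle end of $H_d$ if there is one. Thus $H_d\subseteq O$, and $\sigma$ maps $[p,t]$ into $O$.
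\end{claimproof}

By Lemma~\ref{lem:patharc} the image of $\sigma$ includes an $a$--$b$ arc. Every edge of this arc lies on some $H_c$ and is therefore admissible.
\end{proof}

For $F=\emptyset$, the following corollary is \cite[Theorem~6.4.2]{K}.

\begin{corollary}\label{cor:arcs}
Let $F\subseteq E$. Two distinct nodes $a,b$ are joined by an arc in $[F\cup\aE]$ if and only if no finite cut disjoint from $F$ separates them.
\end{corollary}
\begin{proof}
The forward implication is Lemma~\ref{lem:jump}. For the converse let $I$ be the set of finite subsets of $E\setminus F$. For $D\in I$, the nodes $a$ and $b$ live in the same component of $G-D$, since otherwise a cut included in $D$ would separate them. Using a finite path and at most two rays, we find an $a$--$b$ arc $A_D\subseteq[E\setminus D]$. Let $U$ be an ultrafilter on $I$ that contains $\{D'\in I\mid D'\supseteq D\}$ for every $D\in I$. All persistent edges lie in $F$, so Lemma~\ref{lem:limit} gives the desired arc.
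\end{proof}

\section{Tree-packing}\label{sec:packing}

\subsection{Introduction}

In a locally finite graph one can obtain a topological spanning tree by going through the edges and deleting each edge that still lies on a circle. Arcs survive in the limit, as an ultrafilter argument shows; see \cite[§2]{AMM}. In $\AG$ this fails. Take a ray together with a vertex joined to all its vertices. Delete first the auxiliary edge and then the edges of the ray. Each deleted edge lies on a circle when its turn comes, but finally no arc reaches the end.

We will instead treat all the edges at a vertex at once, with a rule modelled on the star expansions in the proof of \cite[Theorem~6.6.1]{K}. After that the vertex lies on no circle. This makes it steady in all later limits, so no later limit asks for an auxiliary edge that we have deleted.

\subsection{Pruning}

Fix an enumeration $(v_\alpha)_{\alpha<\kappa}$ of $V$ and a well-ordering of $E\cup\aE$. The \emph{rank} of an edge of $\GG$ is the least $\alpha$ such that $v_\alpha$ is one of its endnodes.

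Let $\aE\subseteq F\subseteq E\cup\aE$, and write $F^{>\alpha}$ for the set of edges in $F$ of rank greater than $\alpha$. Two edges of $F$ of the same rank $\alpha$ are \emph{$F$-equivalent} if their endnodes other than $v_\alpha$ coincide or are joined by an arc in $[F^{>\alpha}]$. By Lemma~\ref{lem:patharc} this is an equivalence relation. Two distinct edges of rank $\alpha$ are $F$-equivalent if and only if they lie on a circle in $[F]$ whose other edges have rank greater than $\alpha$. Let $F^*$ consist of the least edge of every equivalence class.

\begin{theorem}\label{thm:prune}
The space $[F^*]$ contains no circle. Any two nodes that are joined by an arc in $[F]$ are joined by an arc in $[F^*]$.
\end{theorem}
\begin{proof}
For $\alpha\le\kappa$ let $F_\alpha$ consist of the edges of $F^*$ of rank less than $\alpha$ and the edges of $F$ of rank at least $\alpha$. These sets decrease from $F_0=F$ to $F_\kappa=F^*$, and $F_\lambda=\bigcap_{\beta<\lambda}F_\beta$ for limits $\lambda$.

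\begin{claim}\label{cl:nocircle}
No circle in $[F_\alpha]$ contains a vertex $v_\gamma$ with $\gamma<\alpha$.
\end{claim}
\begin{claimproof}
Given such a circle, choose $\gamma$ minimal. The two edges of the circle at $v_\gamma$ have rank $\gamma$, and its other edges have greater rank. So these two edges are $F$-equivalent. But both lie in $F^*$, a contradiction.
\end{claimproof}

As every circle contains a vertex, the case $\alpha=\kappa$ proves the first assertion.

\begin{claim}\label{cl:same}
Any two arcs in $[F_{\gamma+1}]$ between the same two nodes have the same edges at $v_\gamma$.
\end{claim}
\begin{claimproof}
Suppose that an edge $e$ at $v_\gamma$ lies on one of them, $A$, but not on the other, $A'$. Then $(A\setminus\mathring e)\cup A'$ is path-connected, so it includes an arc between the endnodes of $e$. With $e$ this arc forms a circle through $v_\gamma$, contradicting Claim~\ref{cl:nocircle}.
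\end{claimproof}

Now let $a,b$ be nodes that are joined by an arc in $[F]$. We find $a$--$b$ arcs $A_\alpha\subseteq[F_\alpha]$ for all $\alpha\le\kappa$ by recursion.

Suppose that $A_\alpha$ is given. Its edges outside $F_{\alpha+1}$ have rank $\alpha$, so there are at most two. Replace each such edge $v_\alpha p$ with the $F$-equivalent edge $v_\alpha p'\in F^*$ followed, if $p'\neq p$, by a $p'$--$p$ arc in $[F^{>\alpha}]$. This gives a topological $a$--$b$ path in $[F_{\alpha+1}]$, whose image includes an arc $A_{\alpha+1}$.

Let $\lambda\le\kappa$ be a limit. Apply Lemma~\ref{lem:limit} to $(A_\beta)_{\beta<\lambda}$ and an ultrafilter containing all non-empty final segments of $\lambda$, and call the resulting arc $A_\lambda$. A persistent edge lies in $F_\beta$ for cofinally many $\beta<\lambda$, and hence in $F_\lambda$. For $\gamma<\lambda$, all $A_\beta$ with $\beta>\gamma$ have the same edges at $v_\gamma$ by Claim~\ref{cl:same}, so $v_\gamma$ is steady. Therefore every non-persistent edge of $A_\lambda$ is auxiliary and has rank at least $\lambda$. Since $\aE\subseteq F$, it too lies in $F_\lambda$. Thus $A_\lambda\subseteq[F_\lambda]$.
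\end{proof}

The case $F=\aE$ answers the question from \cite[§6.8]{K}.

\begin{corollary}\label{cor:auxtree}
For every graph, $[\aE^*]$ meets each arc-component of $[\aE]$ in a uniquely arc-connected set that contains all the nodes of that component.\qed
\end{corollary}

Call $B\subseteq E$ a \emph{base} if it meets every finite cut and is minimal with this property. By Zorn's lemma, every edge set that meets all finite cuts includes a base. One set of auxiliary edges completes all bases to trees:

\begin{theorem}\label{thm:base}
For every base $B$, the space $[B\cup\aE^*]$ is an external \ATST{} of~$G$.
\end{theorem}
\begin{proof}
Put $F=B\cup\aE$. By Corollary~\ref{cor:arcs} the space $[F]$ is arc-connected, so $[F^*]$ is an \ATST{} by Theorem~\ref{thm:prune}. For each $e\in B$, minimality gives a finite cut that meets $B$ only in $e$. By Lemma~\ref{lem:jump}, no circle in $[F]$ contains $e$. So each edge of $B$ forms an $F$-equivalence class by itself, and two auxiliary edges are $F$-equivalent if and only if they are $\aE$-equivalent. Hence $F^*=B\cup\aE^*$. The tree is external by Corollary~\ref{cor:auxtree}.
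\end{proof}

\subsection{The packing theorem}

The following compactness argument goes back, for locally finite graphs, to Tutte~\cite{Tutte}.

\begin{lemma}\label{lem:colour}
If $G$ satisfies the $k$-partition condition, then $E$ has $k$ disjoint subsets each of which meets every finite cut.
\end{lemma}
\begin{proof}
For a finite cut $D$, the colourings that use all $k$ colours on $D$ form a closed subset of the compact space $\{1,\dots,k\}^E$. So it suffices to deal with finitely many finite cuts $D_1,\dots,D_n$. Let $P$ be the coarsest common refinement of their bipartitions. Its cross-edges are the edges in $D_1\cup\dots\cup D_n$, and they form a finite multigraph $G/P$ on $P$. This multigraph inherits the $k$-partition condition, so it has $k$ edge-disjoint spanning trees. Give each tree its own colour and colour the other edges arbitrarily. Each $D_j$ is a cut of $G/P$, so it receives all colours.
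\end{proof}

\begin{theorem}\label{thm:packing}
Let $G$ be any graph and $k\ge 1$ an integer. The following are equivalent:
\begin{enumerate}
\item $G$ satisfies the $k$-partition condition.
\item $G$ has $k$ \ATST s that are edge-disjoint on $E(G)$.
\item $G$ has $k$ external \ATST s that are edge-disjoint on $E(G)$ and all have the same auxiliary edges.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\to$(iii). Lemma~\ref{lem:colour} yields $k$ disjoint bases. Apply Theorem~\ref{thm:base} to each.

(iii)$\to$(ii) is trivial.

(ii)$\to$(i). Let $P$ be a finite partition of $V$; we may assume that it has only finitely many cross-edges. Every cut of $G/P$ is a finite cut of $G$, so by Lemma~\ref{lem:jump} each of the $k$ trees has an edge in it. Thus the cross-edges in each tree form a connected spanning subgraph of $G/P$, and there are at least $|P|-1$ of them.
\end{proof}

\begin{corollary}
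Every connected graph has an external \ATST. Every $2k$-edge-connected graph has $k$ external \ATST s that are edge-disjoint on $E(G)$.\qed
\end{corollary}

For a loopless multigraph, define $\AG$ in the same way, using the auxiliary edges of the underlying simple graph.

\begin{corollary}
Assertions {\normalfont(i)} and {\normalfont(ii)} of Theorem~\ref{thm:packing} are equivalent for all loopless multigraphs.
\end{corollary}
\begin{proof}
The proof of (ii)$\to$(i) is unchanged. For the converse, whenever two vertices are joined by infinitely many edges, choose $k$ of these and number them $1,\dots,k$. Let $\aE_j$ consist of $\aE$ and the chosen edges with number $j$.

We used that $G$ is simple only in the last case of the first claim in Lemma~\ref{lem:limit}, and there it suffices that $u$ and $v$ are joined by finitely many edges. If they are joined by infinitely many, we may take the one in $\aE_j$ as $H_c$. Hence Lemma~\ref{lem:limit}, Corollary~\ref{cor:arcs} and Theorem~\ref{thm:prune} hold with $\aE_j$ in the role of $\aE$. Lemma~\ref{lem:colour} gives disjoint bases $B_1,\dots,B_k$. They contain no chosen edge, because a chosen edge lies in no finite cut. So the spaces $[(B_j\cup\aE_j)^*]$ are as required.
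\end{proof}

\section{A graph without a topological spanning tree}\label{sec:counter}

\subsection{Introduction}

Seymour and Thomas~\cite{ST} and Thomassen~\cite{Thomassen} constructed connected graphs without an end-faithful spanning tree. Such examples do not by themselves rule out topological spanning trees, which may connect vertices through ends. Carmesin~\cite{Carmesin} showed that the undominated ends can always be represented faithfully by a spanning tree, so it is natural to look for an obstruction at dominated ends.

Our graph is a $T$-graph in the sense of Brochet and Diestel~\cite{BD}, and it has finite adhesion in the sense of Kurkofka and Pitz~\cite{KP2}. The diagonal argument is in the style of the classical proofs that certain order trees are not special.

\subsection{Construction}

We define an order tree $T$, with one level for each countable ordinal, and for each $t\in T$ a set $N_t$ of elements below $t$.
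\begin{itemize}
\item The root $r$ has $N_r=\emptyset$.
\item Each $t$ has one successor $t^S$ for every finite $S\subseteq N_t$, with $N_{t^S}=S\cup\{t\}$.
\item Let $\lambda$ be a countable limit ordinal and $Z$ a chain that consists of one element from each level below $\lambda$. Put
\[N_Z=\{s\in Z\mid s\in N_t\text{ for all }t\in Z\text{ with }t>s\}.\]
If $N_Z$ is cofinal in $Z$, then level $\lambda$ receives one element $z$ directly above $Z$, and $N_z=N_Z$. Otherwise nothing is placed above $Z$.
\end{itemize}
By induction, each level has at most $2^{\aleph_0}$ elements, so $|T|\le 2^{\aleph_0}$. Induction on $u$ also shows that
\begin{equation}\label{eq:coherent}
s<t\le u\text{ and }s\in N_u\quad\text{imply}\quad s\in N_t.
\end{equation}

Let $G$ be the graph on $T$ in which every $t$ is joined to all elements of $N_t$. Write $\up t=\{u\mid u\ge t\}$. Every $u>t$ has a neighbour $s$ with $t\le s<u$, so there is an increasing path from $t$ to $u$. Hence $G$ is connected, and so is every $\up t$. By~\eqref{eq:coherent}, the neighbourhood of $\up t$ is $N_t$. In particular,
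\begin{equation}\label{eq:component}
\up{t^S}\text{ is a component of }G-(S\cup\{t\}).
\end{equation}

\begin{theorem}\label{thm:counter}
There is an infinitely edge-connected graph $G$ with at most $2^{\aleph_0}$ vertices such that $|G|$ has no topological spanning tree.
\end{theorem}
\begin{proof}
We take the graph just constructed. If $s\in N_t$, then $u_0=t^{\{s\}}$ and $u_{n+1}=u_n^{\{s,t\}}$ are infinitely many common neighbours of $s$ and $t$. So no edge lies in a finite cut, and $G$ is infinitely edge-connected.

Suppose that $\mathcal T$ is a topological spanning tree of $|G|$. For $t\neq r$ let $A_t$ be the arc in $\mathcal T$ from $t$ to $r$.

\begin{claim}
The arc $A_t$ has a first vertex $f(t)$ outside $\up t$, and $f(t)\in N_t$.
\end{claim}
\begin{claimproof}
Let $tu$ be the first edge of $A_t$. If $u<t$, then $f(t)=u\in N_t$. Otherwise $u\in\up{t^S}$ for some $S$. The rest of the arc avoids $t$ and ends outside $\up{t^S}$. By~\eqref{eq:component} and Lemma~\ref{lem:sep}, it meets $S$, and all its vertices before the first one in $S$ lie in $\up{t^S}$.
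\end{claimproof}

A \emph{state} is a pair $(t,S)$ with $S\subseteq N_t$ finite. A vertex $z$ \emph{extends} this state if $z\ge t$ and $S\subseteq N_z$. The state is \emph{closed} if no $z\ne r$ that extends it satisfies $f(z)\in S$.

\begin{claim}\label{cl:closed}
Every state $(t,S)$ is extended by some $u$ such that $(u,S)$ is closed.
\end{claim}
\begin{claimproof}
Suppose not. Then we can choose $z_0,z_1,\dots$ with $f(z_n)\in S$ for all $n$, such that $z_0$ extends $(t,S)$ and $z_{n+1}$ extends $(z_n^S,S)$. Put $C_n=\up{z_n^S}$, so that $C_{n+1}\subseteq\up{z_{n+1}}\subseteq C_n$. Increasing paths from $z_n$ to $z_{n+1}$ combine to a ray. Its end $\omega$ satisfies $C(S\cup\{z_n\},\omega)=C_n$ for all $n$.

No vertex lies in all $C_n$. Otherwise there is a minimal $z$ above all $z_n$, and $N_z$ is cofinal below $z$. By~\eqref{eq:coherent}, each $s\in N_z$ lies in $N_{z_n^S}=S\cup\{z_n\}$ for all large $n$. Thus $N_z\subseteq S$ is finite, a contradiction.

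Let $A$ be the arc in $\mathcal T$ from $r$ to $\omega$. It has a last vertex in the finite set $S\cup\{r\}$, and leaves it along an edge of $G$ to some vertex $w$. The subarc $wA\omega$ avoids $S$. Choose $n$ with $w\notin C_n$, and put $z=z_{n+1}$. Then $w\notin\up z$, and in particular $w\notin C_{n+1}$. By Lemma~\ref{lem:sep} the arc $wA\omega$ meets $S\cup\{z\}$, so it contains $z$. As arcs in $\mathcal T$ are unique, $A_z$ is $rAz$ traversed backwards. It reaches $w\notin\up z$ without having met $S$. Hence $f(z)\notin S$, contrary to the choice of $z$.
\end{claimproof}

Start with $t_0=r$ and $S_0=\emptyset$. Given $t_n$ with $N_{t_n}=S_n$ finite, use Claim~\ref{cl:closed} to find $u_n$ extending $(t_n,S_n)$ such that $(u_n,S_n)$ is closed. Put $t_{n+1}=u_n^{S_n}$ and $S_{n+1}=S_n\cup\{u_n\}$.

Let $Z$ be the down-closure of $\{t_0,t_1,\dots\}$. By~\eqref{eq:coherent} we have $N_Z=\bigcup_nS_n=\{u_0,u_1,\dots\}$, which is cofinal in $Z$. So there is a vertex $z$ above $Z$ with $N_z=\bigcup_nS_n$. It extends every $(u_n,S_n)$, and $f(z)\in S_n$ for some $n$. This contradicts the fact that $(u_n,S_n)$ is closed.
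\end{proof}

The proof uses only Lemma~\ref{lem:sep} and the shape of arcs at vertices. It therefore applies equally to the finer topology \textsc{Top} on $|G|$, in which the lengths of the partial edges in a basic open set may be chosen individually.

\section{The maximal Hausdorff quotient}\label{sec:HD}

\begin{center}\emph{Throughout this chapter, $G$ is connected.}\end{center}

\subsection{Tangles and chains of cuts}

We need the following facts from~\cite{EndsAndTangles}. The tangle compactification is $\TC=G\cup\Theta$, where $\Theta\supseteq\Omega$ is the set of $\aleph_0$-tangles. A tangle $\tau$ is determined by ultrafilters $U(\tau,X)$ on the sets $\cC_X$. For an end $\omega$, the ultrafilter $U(\omega,X)$ is generated by $\{C(X,\omega)\}$. For $\cC\subseteq\cC_X$ let $\cO(X,\cC)$ consist of $\bigcup\cC$, the interiors of the edges between $X$ and $\bigcup\cC$, and the tangles $\tau$ with $\cC\in U(\tau,X)$. Together with the open sets of the 1-complex of $G$, these sets form a basis of $\TC$. To obtain a neighbourhood basis at a tangle, one may restrict to sets $X$ that include a given finite set.

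The subspace $\Sigma:=V\cup\Theta$ is compact and Hausdorff. Its vertices are isolated and dense, and the sets $\Sigma(X,\cC):=\cO(X,\cC)\cap\Sigma$ are clopen in it.

By \cite[§§3.3, 5.5]{K}, see also~\cite{KP1}, each $\tau\in\Theta\setminus\Omega$ has a critical set $X_\tau$ with the following properties, and every critical set occurs in this way.
\begin{itemize}
\item If $X\supseteq X_\tau$, then $U(\tau,X)$ is non-principal and contains the set of components with neighbourhood exactly $X_\tau$.
\item If $X\not\supseteq X_\tau$, then $U(\tau,X)$ is generated by $\{C\}$, where $C$ is the unique component of $G-X$ that meets $X_\tau$.
\end{itemize}
As $G$ is connected, $X_\tau\ne\emptyset$. Write $u\between\tau$ if $\tau$ is an end that $u$ dominates, or if $\tau\notin\Omega$ and $u\in X_\tau$. By the facts above, $u\between\tau$ holds if and only if every neighbourhood of $\tau$ contains a neighbour of $u$. In that case $u$ and $\tau$ have no disjoint neighbourhoods in $\TC$.

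Write $p\approx q$ if $h(p)=h(q)$ for every continuous map $h$ from $\TC$ to a Hausdorff space. Then $\TC/{\approx}$ is the \emph{maximal Hausdorff quotient} of $\TC$.

A \emph{rational chain} is a family of vertex sets $V_r$, indexed by $r\in\Q\cap(0,1)$, such that
\begin{enumerate}[label=(\alph*)]
\item for each $r$, some finite set of vertices covers all edges between $V_r$ and $V\setminus V_r$;
\item for $r<s$ we have $V_r\subseteq V_s$, and only finitely many edges join $V_r$ to $V\setminus V_s$.
\end{enumerate}
By (a), every node lives either in $V_r$ or in $V\setminus V_r$. The chain \emph{separates} $x$ from $y$ if, for all $r$, the node $x$ lives in $V_r$ and $y$ lives in $V\setminus V_r$. A finite cut gives a constant rational chain.

A set $V_r$ satisfies (a) if and only if it is the set of vertices in a clopen subset of $\Sigma$, which is then its closure. Indeed, if $X$ covers the edges leaving $V_r$, then $V_r\setminus X$ is a union of components of $G-X$. Conversely, by compactness every clopen set is a finite union of single vertices and sets $\Sigma(X,\cC)$.

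\begin{lemma}\label{lem:extend}
Let $f\colon\Sigma\to[0,1]$ be continuous with $f(u)=f(\tau)$ whenever $u\between\tau$. Then extending $f$ linearly over the edges gives a continuous map on $\TC$.
\end{lemma}
\begin{proof}
Only continuity at a tangle $\tau$ needs proof. Given $\epsilon>0$, choose $\cO(X,\cC)\ni\tau$ such that $f$ is within $\epsilon$ of $f(\tau)$ on $\Sigma(X,\cC)$. For each $x\in X$ for which $x\between\tau$ fails, intersect $\cO(X,\cC)$ with a basic neighbourhood of $\tau$ that contains neither $x$ nor any of its neighbours. Such a neighbourhood meets no edge at $x$. So every edge that meets the resulting open set has both endvertices in $\bigcup\cC\cup\{x\in X\mid x\between\tau\}$, where $f$ is within $\epsilon$ of $f(\tau)$.
\end{proof}

\subsection{Tame auxiliary arcs}

\begin{lemma}\label{lem:tame}
An arc between two nodes is tame if and only if it contains only countably many nodes.
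\end{lemma}
\begin{proof}
The nodes form a closed subset of the arc. If some set of vertices is ordered like $\Q$, then the suprema of its initial segments are uncountably many nodes. Conversely, an uncountable set of nodes on the arc contains a copy of $\Q$, as does every uncountable set of reals, and hence a copy of the lexicographic product $\Q\times\{0,1\}$. This gives disjoint subarcs between nodes that are ordered like $\Q$. Each of them contains a vertex by Lemma~\ref{lem:sep}, so the arc is wild.
\end{proof}

For nodes $p,q$ write $p\equiv q$ if they are equal or joined by a tame auxiliary arc. By Lemmas~\ref{lem:patharc} and~\ref{lem:tame} this is an equivalence relation. Each $X_\tau$ lies in one class, and we extend $\equiv$ to $\Sigma$ by adding $\tau\in\Theta\setminus\Omega$ to that class. Then $u\between\tau$ implies $u\equiv\tau$.

\begin{lemma}\label{lem:closed}
The relation $\equiv$ is closed in $\Sigma\times\Sigma$.
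\end{lemma}
\begin{proof}
We first locate the classes.

\begin{claim}\label{cl:cross}
A class $Z$ that avoids $X\in\cX$ lies in $\Sigma(X,\{C\})$ for some $C\in\cC_X$.
\end{claim}
\begin{claimproof}
The tame auxiliary arcs between nodes of $Z$ have all their nodes in $Z$, so they avoid $X$. By Lemma~\ref{lem:sep}, the nodes of $Z$ lie in one $\hat C$. Any other $\tau\in Z$ satisfies $\emptyset\neq X_\tau\subseteq V(C)$, so $\{C\}\in U(\tau,X)$.
\end{claimproof}

\begin{claim}\label{cl:class}
The class $Z$ of a vertex $v$ is closed in $\Sigma$.
\end{claim}
\begin{claimproof}
Let $\tau\in\Theta\setminus\Omega$ lie in the closure of $Z$. No set $\Sigma(X_\tau,\{C\})$ contains $\tau$, so $Z$ meets $X_\tau$ by Claim~\ref{cl:cross}. Hence $\tau\in Z$.

Now let $\omega$ be an end in the closure of $Z$. We may assume that no vertex of $Z$ dominates $\omega$, as otherwise $\omega\in Z$. Say that a set \emph{approaches} $\omega$ if it meets $\hat C(X,\omega)$ for every $X\in\cX$. If a tangle $\tau\in Z\setminus\Omega$ lies in $\Sigma(X,\{C\})$, then $X_\tau\subseteq Z$ meets $C$. So $Z$ approaches $\omega$, and we can pick a node $p_X\in Z\cap\hat C(X,\omega)$ for every $X\in\cX$.

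Choose a countable saturated set $W$ whose closure in $\AG$ contains $\omega$ and every $p_X$ with $X\subseteq W$. By Lemma~\ref{lem:sat} we have $p_{X\cap W}\in\hat C(X,\omega)$ for all $X\in\cX$. Let $Y_0$ be the union of $\{v\}$ and tame auxiliary arcs from $v$ to the countably many nodes $p_X\neq v$ with $X\subseteq W$. Then $Y_0$ is arc-connected and approaches $\omega$, and it has only countably many nodes, all in $Z$. List its vertices as $y_0,y_1,\dots$, with repetitions allowed.

We construct arc-connected sets $Y_0\supseteq Y_1\supseteq\cdots$ approaching $\omega$ with $y_n\notin Y_{n+1}$. If $y_n\notin Y_n$, put $Y_{n+1}=Y_n$. Otherwise, as $y_n$ does not dominate $\omega$, there is $X\in\cX$ with $y_n\notin X\cup V(C(X,\omega))$. An arc in $Y_n$ from a node in $\hat C(X,\omega)$ to $y_n$ meets $X$ before it reaches $y_n$. So at most $|X|$ arc-components of $Y_n\setminus\{y_n\}$ meet $\hat C(X,\omega)$. One of them approaches $\omega$, and we take it as $Y_{n+1}$.

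Pick nodes $q_n\in Y_n$ with $q_0=v$, and possibly trivial arcs $B_n\subseteq Y_n$ from $q_n$ to $q_{n+1}$. Given $X\in\cX$, the set $Y_n$ avoids $X$ for all large $n$. By Lemma~\ref{lem:sep}, all its nodes then lie in $\hat C(X,\omega)$, so $B_n\subseteq O(X,C(X,\omega),\epsilon)$ for every $\epsilon$. Thus the $B_n$ combine to a topological path from $v$ to $\omega$ in $Y_0\cup\{\omega\}$. Its image includes an auxiliary $v$--$\omega$ arc with countably many nodes. Hence $\omega\in Z$.
\end{claimproof}

Let $(p,q)$ lie in the closure of $\equiv$, with $p\ne q$. There are $X\in\cX$ and neighbourhoods of $p$ and $q$ in $\Sigma$ such that no $\Sigma(X,\{C\})$ meets both. If $p$, say, is a vertex, take $X=\{p\}$ and the neighbourhoods $\{p\}$ and $\Sigma$. If both are tangles, take $\Sigma(X,\cC)$ and $\Sigma(X,\cC_X\setminus\cC)$ with $\cC\in U(p,X)\setminus U(q,X)$. By Claim~\ref{cl:cross}, every class that meets both neighbourhoods meets $X$. So $(p,q)$ lies in the closure of the union of the finitely many sets $Z\times Z$, where $Z$ is the class of a vertex in $X$. This union is closed by Claim~\ref{cl:class}, so $p\equiv q$.
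\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{thm:HD}
Let $G$ be a connected graph and $x,y\in V(G)\cup\Omega(G)$ distinct. The following are equivalent:
\begin{enumerate}
\item $x$ and $y$ are identified in the maximal Hausdorff quotient of $\TC$.
\item There is a tame auxiliary arc from $x$ to $y$.
\item No rational chain separates $x$ from $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii)$\to$(i). For vertices this is in \cite[§8.3]{K}; here is a short proof. Let $h$ be a continuous map from $\TC$ to a Hausdorff space. Since $h(u)=h(\tau)$ whenever $u\between\tau$, it agrees on the two endnodes of every auxiliary edge. So its restriction to $\hat V$ extends to a map $h'$ on $[\aE]$ that is constant on each edge. This map is continuous: it is locally constant outside $\Omega$, and every edge meeting $O(X,C,\epsilon)$ has an endnode in $\hat C$. By Lemma~\ref{lem:tame}, the image of a tame auxiliary arc under $h'$ is a countable compact connected Hausdorff space, and hence a single point.

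(i)$\to$(iii). Suppose that a rational chain $(V_r)$ separates $x$ from $y$, and let $Q_r$ be the closure of $V_r$ in $\Sigma$. Put $f(p)=\inf\{r\mid p\in Q_r\}$, where $\inf\emptyset=1$. As the $Q_r$ are nested and clopen, $f$ is continuous on $\Sigma$. Moreover, $f(x)=0$ and $f(y)=1$.

Let $u\between\tau$. If $f(u)<r<s<f(\tau)$ for some rationals $r,s$, then $u\in V_r$, and the neighbourhood $\Sigma\setminus Q_s$ of $\tau$ contains infinitely many neighbours of $u$. This contradicts (b). Symmetrically $f(\tau)<f(u)$ is impossible. So $f$ extends continuously to $\TC$ by Lemma~\ref{lem:extend}, and $x\not\approx y$.

(iii)$\to$(ii). Suppose that $x\not\equiv y$. By Lemma~\ref{lem:closed}, the quotient $\Sigma/{\equiv}$ is compact and Hausdorff. Urysohn's lemma gives a continuous $f\colon\Sigma\to[0,1]$ that is constant on classes, with $f(x)=0$ and $f(y)=1$. For $r\in\Q\cap(0,1)$ choose $0<r^-<r^+<1$ so that $r^+<s^-$ whenever $r<s$. As $\Sigma$ is compact and has a basis of clopen sets, there are clopen sets $Q_r$ with
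\[f^{-1}[0,r^-]\subseteq Q_r\subseteq f^{-1}[0,r^+).\]
The sets $V_r=Q_r\cap V$ are nested and satisfy (a).

Suppose that infinitely many edges join $V_r$ to $V\setminus V_s$, where $r<s$. By (a), infinitely many of them share an endvertex $u$. Their other endvertices accumulate at some tangle $\tau$. Then $u\between\tau$, so $f(u)=f(\tau)$. But continuity gives $|f(u)-f(\tau)|\ge s^--r^+>0$, a contradiction. Hence $(V_r)$ is a rational chain separating $x$ from $y$.
\end{proof}

Since $\tau\approx u$ for all $u\in X_\tau$, the theorem determines $\approx$ on all of $\Sigma$. Inner edge points are identified with no other points, because ${\approx}$ is included in the following relation. For $p,q\in\Sigma$ write $p\sim q$ if they lie in the closure of the same side of every finite cut. The quotient $\TC/{\sim}$ is Hausdorff and homeomorphic to the space $\mathcal EG$ of $G$ with its edge-ends \cite[§3.4]{K}.

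\begin{corollary}
The maximal Hausdorff quotient of $\TC$ is $\TC/{\sim}$ if and only if any two vertices that are separated by a rational chain are separated by a finite cut.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:HD}, the condition says that $\sim$ and $\approx$ agree on $V$. We assume this and show that $p\sim q$ implies $p\approx q$. Replacing a tangle $\tau\notin\Omega$ with a vertex in $X_\tau$, we may assume that $p$ and $q$ are distinct nodes. Corollary~\ref{cor:arcs} gives an auxiliary $p$--$q$ arc $A$. Its vertices are pairwise $\sim$-equivalent by Lemma~\ref{lem:jump}, and hence $\approx$-equivalent. So every map $h'$ as in the proof of Theorem~\ref{thm:HD} is constant on the union of the edges of $A$. This union is dense in $A$ by Lemma~\ref{lem:sep}. Thus $h'$ is constant on $A$, and $p\approx q$.
\end{proof}

\section{Outlook}

Theorem~\ref{thm:counter} leaves open for which connected graphs $|G|$ has a topological spanning tree. In particular, we do not know whether a counterexample with $\aleph_1$ vertices can be constructed in ZFC.

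The conjecture in \cite[§8.5]{K} also proposes a description of $\approx$ by a particular kind of chain of vertex separations. We have used rational chains of cuts instead and make no claim about that description.

\begin{thebibliography}{99}
\bibitem{AT} R.~Aharoni and C.~Thomassen, \emph{Infinite, highly connected digraphs with no two arc-disjoint spanning trees}, J.~Graph Theory \textbf{13} (1989), 71--74.
\bibitem{AMM} L.~Aurichi, P.~Magalh\~aes J\'unior and R.~Monteiro, \emph{Kriesell's conjecture for infinite graphs}, arXiv:2609.11534.
\bibitem{AMP} L.~Aurichi, P.~Magalh\~aes J\'unior and G.~E.~Pinto, \emph{On orientations preserving edge-connectivity in infinite graphs}, arXiv:2510.06449.
\bibitem{BD} J.-M.~Brochet and R.~Diestel, \emph{Normal tree orders for infinite graphs}, Trans. Amer. Math. Soc. \textbf{345} (1994), 871--895.
\bibitem{Carmesin} J.~Carmesin, \emph{All graphs have tree-decompositions displaying their topological ends}, Combinatorica \textbf{39} (2019), 545--596.
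\bibitem{EndsAndTangles} R.~Diestel, \emph{Ends and tangles}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 223--244.
\bibitem{Bible} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2016.
\bibitem{Ends} R.~Diestel and D.~K\"uhn, \emph{Graph-theoretical versus topological ends of graphs}, J.~Combin. Theory Ser.~B \textbf{87} (2003), 197--206.
\bibitem{TST} R.~Diestel and D.~K\"uhn, \emph{Topological paths, cycles and spanning trees in infinite graphs}, European J.~Combin. \textbf{25} (2004), 835--862.
\bibitem{K} J.~Kurkofka, \emph{On the tangle compactification of infinite graphs}, Master's thesis, Universit\"at Hamburg, 2017, arXiv:1908.10212.
\bibitem{KP1} J.~Kurkofka and M.~Pitz, \emph{Ends, tangles and critical vertex sets}, Math. Nachr. \textbf{292} (2019), 2072--2091.
\bibitem{KP2} J.~Kurkofka and M.~Pitz, \emph{A representation theorem for end spaces of infinite graphs}, arXiv:2111.12670.
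\bibitem{NW} C.~St.~J.~A.~Nash-Williams, \emph{Edge-disjoint spanning trees of finite graphs}, J.~London Math. Soc. \textbf{36} (1961), 445--450.
\bibitem{ST} P.~Seymour and R.~Thomas, \emph{An end-faithful spanning tree counterexample}, Proc. Amer. Math. Soc. \textbf{113} (1991), 1163--1171.
\bibitem{Thomassen} C.~Thomassen, \emph{Infinite connected graphs with no end-preserving spanning trees}, J.~Combin. Theory Ser.~B \textbf{54} (1992), 322--324.
\bibitem{Tutte} W.~T.~Tutte, \emph{On the problem of decomposing a graph into $n$ connected factors}, J.~London Math. Soc. \textbf{36} (1961), 221--230.
\bibitem{Willard} S.~Willard, \emph{General Topology}, Addison-Wesley, 1970.
\end{thebibliography}

\end{document}
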